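# Exact diffusion propagator and escape rates in a logarithmic-harmonic potential with a time-dependent barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the diffusion problem in the potential $V(x,t)=\frac12a(t)x^2+b(t)\ln x$, with an absorbing origin, when the stiffness $a$, the barrier strength $b$ and the noise intensity $D$ vary independently in time. The origin may become accessible and inaccessible any finite number of times. The propagator is an explicit contour integral, with one further integration each time the barrier closes. For a barrier that stays open we obtain the absorption-time law and a necessary and sufficient condition for a previously proposed asymptotic formula. For periodic driving we find the escape rate at any amplitude and frequency, and its $3/2$-power onset at the leakage threshold.

## I. Introduction

Noise-induced escape from a modulated well enters the description of diffusion-limited reactions, neuron firing and transport through pores. Exact solutions are rare in such problems, because driving and absorption have to be handled together.

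One such solution is due to Giampaoli, Strier, Batista, Drazer and Wio [1]. They found the propagator for $V=\frac12a(t)x^2+b\ln x$ with constant $b$ and $D$, and showed that particles leak through the origin when $D>-2b$. This potential was later used to study stochastic resonance and work fluctuations [2].

The square of the position is a Feller process [3]. With a *zero-flux* origin, the Laplace transform of its propagator is known for time-dependent coefficients [4,5]. Less is known for an *absorbing* origin. The closed forms of Giorno and Nobile [6] concern the proportional case, which means constant $b/D$. Ryabov, Berestneva and Holubec [7] studied a varying $b(t)$, with $a=0$ and $D+2b(t)\ge0$, and noted that no exact solution was available. From a long-time ansatz they obtained the survival probability up to a fitted constant, and they left its justification open. To our knowledge, no exact propagator has been given for a barrier that opens and closes.

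Here we obtain the absorbing propagator for independent $a(t)$, $b(t)$ and $D(t)$, including protocols that cross the leakage threshold. The result is Eq. (13). We also determine exactly when the formula of Ref. [7] holds, compute its constant, and derive the escape rates under periodic driving.

Two known ingredients are used. The first is the propagation of exponential observables, which underlies Refs. [4,5]. The second is the Rayleigh-shaped solution noticed in Ref. [7]. They are related by the duality between absorption and reflection [8], established for squared Bessel flows with varying parameter in Ref. [9]. Each applies on only one side of the threshold. The new step is to join them by a contour in the complex time plane that crosses the real axis at the instant the barrier opens.

Section II derives the propagator and the flow through the origin. Section III treats ramps and periodic protocols, and Section IV contains final remarks. Technical steps are in the appendices.

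## II. The diffusion propagator

Consider the Langevin equation

$$\dot x=-a(t)x-\frac{b(t)}{x}+\xi(t),\qquad \langle\xi(t)\xi(t')\rangle=D(t)\,\delta(t-t'),\tag{1}$$

where $\xi$ is Gaussian white noise and the particle is removed on reaching $x=0$. This is the normalization of $D$ for which the formulas of Ref. [1] hold. The coefficients are piecewise continuous, and $D$ is bounded away from zero on finite intervals. Define the signed index

$$\theta=\frac12+\frac{b(t)}{D(t)}.\tag{2}$$

We call the barrier *closed* when $\theta\le0$ and *open* when $\theta\ge0$. We assume that every finite time interval splits into finitely many closed and open stretches.

The harmonic term is removed by the standard transformation

$$A(t)=e^{2\int_{t_0}^ta(t')dt'},\qquad y=A(t)x^2,\qquad \dot u=2D(t)A(t),\tag{3}$$

where the additive constant in the clock $u$ is arbitrary. Regarding $\theta$ as a function of $u$, Itô's formula gives

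$$dY=[1-\theta(u)]\,du+\sqrt{2Y}\,dB_u.\tag{4}$$

If $K$ is the transition density of Eq. (4) with absorption, then

$$P(x_b,t_b|x_a,t_a)=2A(t_b)x_b\,K(y_b,u_b|y_a,u_a).$$

For constant $\theta$ and $\tau=u_b-u_a$, it is known [1,10] that

$$K=\frac1\tau\Big(\frac{y_a}{y_b}\Big)^{\theta/2}e^{-(y_a+y_b)/\tau}\,I_{|\theta|}\Big(\frac{2\sqrt{y_ay_b}}{\tau}\Big).\tag{5}$$

For general $\theta$, let $\mathcal K_{s,s'}f(y)$ be the mean of $f(Y_{s'})$ given $Y_s=y$, with absorbed paths counting as zero. Introduce

$$e_r(y)=\frac{e^{-y/r}}{r},\qquad m_{s,s'}(\zeta)=\exp\int_s^{s'}\frac{\theta(v)\,dv}{\zeta-v}.\tag{6}$$

The function $m_{s,s'}$ is analytic off $[s,s']$ and tends to $1$ at infinity. The exponentials satisfy

$$\int_0^\infty e_r\,e_{r'}\,dy=\frac1{r+r'},\qquad \mathrm{Re}\,r,\ \mathrm{Re}\,r'>0.\tag{7}$$

Appendix A proves two identities. If the barrier is closed on $(s,s')$, then

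$$\mathcal K_{s,s'}e_{z-s'}=m_{s,s'}(z)\,e_{z-s},\qquad \mathrm{Re}\,z>s'.\tag{8}$$

If it is open on $(s,s')$, then for bounded measurable $f$

$$\int_0^\infty e_{s-w}\,\mathcal K_{s,s'}f\,dy=m_{s,s'}(w)\int_0^\infty e_{s'-w}\,f\,dy,\qquad w<s.\tag{9}$$

To combine them, call $[s,s']$ a *block* if the barrier is closed on $(s,c)$ and open on $(c,s')$ for some $c\in[s,s']$. For a block, the real part of $\theta(v)/(\zeta-v)$ can be positive only for $v$ between $c$ and $\mathrm{Re}\,\zeta$. Integrating over that range gives

$$|m_{s,s'}(\zeta)|\le 2^{\frac12\sup|\theta|}\qquad\text{for }|\mathrm{Re}\,\zeta-c|\le|\mathrm{Im}\,\zeta|.\tag{10}$$

A contour can therefore pass through the cut at $c$.

Let $\Gamma^\pm$ be the upward contours $\zeta=c\pm\min(|\lambda|,\delta)+i\lambda$, with $\lambda\in\mathbb R$ and $\delta>0$ small. The contour $\Gamma$ of the block is the upward line $\mathrm{Re}\,\zeta=c$ if $s<c<s'$. It is $\Gamma^+$ if $c=s$, and $\Gamma^-$ if $c=s'$.

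Suppose first that $c<s'$. For $\mathrm{Re}\,z>s'$, set

$$h(y)=\int_{\Gamma^+}\frac{d\zeta}{2\pi i}\,\frac{m_{c,s'}(\zeta)}{z-\zeta}\,e_{\zeta-c}(y).\tag{11}$$

The function $m_{c,s'}$ is analytic and bounded to the left of $\Gamma^+$. Using Eq. (7) and closing the contour on that side, we find for every $w<c$

$$\int_0^\infty e_{c-w}\,h\,dy=\int_{\Gamma^+}\frac{d\zeta}{2\pi i}\frac{m_{c,s'}(\zeta)}{(\zeta-w)(z-\zeta)}=\frac{m_{c,s'}(w)}{z-w}.$$

By Eqs. (9) and (7), $\mathcal K_{c,s'}e_{z-s'}$ has the same Laplace transform. Both functions are continuous, so they coincide.

If $s<c$, we now apply $\mathcal K_{s,c}$ to Eq. (11). Since $\mathrm{Re}\,\zeta>c$ on $\Gamma^+$ away from its vertex, Eq. (8) can be used under the integral. Equation (10) then allows the contour to be straightened. We obtain

$$\mathcal K_{s,s'}e_{z-s'}=\int_\Gamma\frac{d\zeta}{2\pi i}\,\frac{m_{s,s'}(\zeta)}{z-\zeta}\,e_{\zeta-s}.\tag{12}$$

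This also holds for $c=s'$, because closing $\Gamma^-$ to the right reduces it to Eq. (8). The interchanges of integrals, here and below, are justified in Appendix B.

Now divide the evolution into the smallest possible number of blocks, $u_a=s_0<s_1<\dots<s_n=u_b$, with points $c_k$ and contours $\Gamma_k$. Each $c_k$ is interior to its block, except that possibly $c_1=u_a$ or $c_n=u_b$, since otherwise two blocks could be merged.

It follows that $\Gamma_{k+1}$ lies strictly to the right of $s_k$, so Eq. (12) can be iterated from the last block to the first. The result depends on $z$ only through

$$\frac1{z-\zeta_n}=\int_0^\infty e_{u_b-\zeta_n}(y_b)\,e_{z-u_b}(y_b)\,dy_b.$$

Uniqueness of the Laplace transform identifies the density, and we arrive at the main result:

$$\boxed{\begin{aligned}P(x_b,t_b|x_a,t_a)={}&2A(t_b)x_b\int_{\Gamma_1}\!\!\cdots\!\int_{\Gamma_n}\ \prod_{k=1}^n\frac{m_{s_{k-1},s_k}(\zeta_k)\,d\zeta_k}{2\pi i}\\[1mm]&\times\frac{\exp\Big[-\dfrac{A(t_a)x_a^2}{\zeta_1-u_a}-\dfrac{A(t_b)x_b^2}{u_b-\zeta_n}\Big]}{(\zeta_1-u_a)(\zeta_2-\zeta_1)\cdots(\zeta_n-\zeta_{n-1})(u_b-\zeta_n)}.\end{aligned}}\tag{13}$$

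The integral converges absolutely. Since $\theta\,du=(D+2b)A\,dt$, every ingredient is a quadrature of the given coefficients. A single integral suffices if the barrier stays open, stays closed, or passes once from closed to open.

As a check, take $\theta$ constant. Then $m=p^\theta$ with $p=(\zeta-u_a)/(\zeta-u_b)$, and Eq. (13) gives

$$K=\frac{e^{-(y_a+y_b)/\tau}}{\tau}\int\frac{dp}{2\pi i}\,p^{\theta-1}e^{(y_a/p+y_bp)/\tau}.$$

This is Schläfli's integral. The contour through $u_a$ produces $I_\theta$ and the one through $u_b$ produces $I_{-\theta}$. We recover Eq. (5), and hence the propagator of Ref. [1].

### A. Flow through the barrier

Let $S=\mathcal K_{s,s'}1$ be the probability of surviving one block. Assume for the moment that $\theta$ is Lipschitz and smaller than $1$ on the block.

In Eq. (12), fold the contour to the right onto $[c,s']$, collecting the pole at $z$. On the two sides of the cut,

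$$m_{s,s'}(v\pm i0)=\exp\Big[\mathrm{PV}\!\!\int_s^{s'}\frac{\theta(v')\,dv'}{v-v'}\mp i\pi\theta(v)\Big].$$

In the region swept by the contour, the integrand is bounded near $c$ and is $O(|\zeta-s'|^{-\theta(s')})$ near $s'$. The endpoints therefore contribute nothing. Multiplying by $z-s'$ and letting $z\to+\infty$ gives the absorbed fraction as a real quadrature:

$$1-S=\frac1\pi\int_c^{s'}\sin[\pi\theta(v)]\,\exp\Big[\mathrm{PV}\!\!\int_s^{s'}\frac{\theta(v')\,dv'}{v-v'}\Big]\,e_{v-s}(y)\,dv.\tag{14}$$

For a barrier that stays open, the two extra assumptions are unnecessary. Put $u_a=0$ and $S(u|y)=\mathcal K_{0,u}1(y)$. Equation (9) with $f=1$ and $w=-1/p$ reads

$$\int_0^\infty pe^{-py}S(u|y)\,dy=\exp\Big[-\int_0^u\frac{p\,\theta(v)}{1+pv}\,dv\Big].\tag{15}$$

Let $v_i$ be the points of a Poisson process of intensity $\theta(v)\,dv/v$, and let $E_i$ be independent unit exponential variables. By Campbell's formula, the right side of Eq. (15) is $\langle e^{-pZ_u}\rangle$, where $Z_u=\sum_{v_i\le u}v_iE_i$. Hence

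$$S(u|y)=\mathrm{Prob}(Z_u\le y).\tag{16}$$

The absorption time is thus distributed as the time at which the increasing process $Z$ passes the initial value $y$.

### B. Asymptotic probability distribution

We keep $\theta\ge0$. Let $u_\infty=\lim_{t\to\infty}u(t)\le\infty$, fix $u_1\in(0,u_\infty)$, and write

$$\Lambda(u)=\int_{u_1}^u\frac{\theta(v)}v\,dv,\qquad S(u|y)=e^{-\Lambda(u)}H_u(y).$$

The factor $e^{-\Lambda(u)}$ is the probability of having no Poisson point in $(u_1,u]$. By independence, for $u'>u\ge u_1$,

$$H_{u'}(y)-H_u(y)=e^{\Lambda(u')}\,\mathrm{Prob}\big(Z_{u'}\le y\text{ and some }v_i\in(u,u']\big).$$

This difference is nonnegative and nondecreasing in $y$. So $H_u$ increases to a limit $H$. If $H$ is finite, the convergence is locally uniform and $H$ is continuous. Equation (15) becomes

$$\int_0^\infty pe^{-py}H_u(y)\,dy=\exp\Big[-\int_0^{u_1}\frac{p\,\theta\,dv}{1+pv}+\int_{u_1}^u\frac{\theta\,dv}{v(1+pv)}\Big].\tag{17}$$

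The left side is at least $e^{-py}H_u(y)$ for any fixed $y$, and the right side is at most $e^{\Lambda/(pu_1)}$. Optimizing over $p$ gives

$$0<S(u_1|y)\le H_u(y)\le e^{2\sqrt{y\Lambda(u)/u_1}}.\tag{18}$$

Absorption is therefore certain if and only if $\Lambda(u_\infty)=\infty$, and in that case $\ln S\sim-\Lambda$.

The sharper statement is that, for every $y>0$,

$$S(u|y)\sim H(y)\,e^{-\Lambda(u)}\ \text{ with }H(y)<\infty\quad\Longleftrightarrow\quad\int_{u_1}^{u_\infty}\frac{\theta(v)}{v^2}\,dv<\infty.\tag{19}$$

If the integral converges, Eq. (17) stays finite as $u\to u_\infty$. By monotone convergence its limit is the transform of $H$, and the nondecreasing function $H$ is finite everywhere. If the integral diverges, we keep only the configurations with exactly one point in $(u_1,u]$ and find

$$H_u(y)\ge S(u_1|y/2)\int_{u_1}^u\frac{\theta(v)}v\big(1-e^{-y/2v}\big)dv\longrightarrow\infty.$$

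For $a=0$ and constant $D$, the left side of Eq. (19) is the main formula of Ref. [7], and Eq. (17) determines the constant that was fitted there. That reference also applies the formula to $b(t)$ growing like $t^\alpha$, for any $\alpha>0$. Equation (19) shows that it is correct for $\alpha<1$. For $\alpha\ge1$ it fails by an unbounded factor, although it still gives the leading term of $\ln S$.

Suppose finally that the integral in Eq. (19) converges and that $u_\infty=\infty$. Take $f$ in Eq. (9) to be the indicator of $(\eta u,\infty)$. This multiplies the right side of Eq. (17) by $e^{-\eta u/(u+1/p)}$, which tends to $e^{-\eta}$. The continuity theorem for Laplace transforms of monotone functions gives $e^{\Lambda}\mathcal K_{0,u}f\to e^{-\eta}H$. Hence

$$\mathrm{Prob}\big(x^2>\eta\,u(t)/A(t)\ \big|\ \text{survival}\big)\longrightarrow e^{-\eta}.\tag{20}$$

Under these conditions the survivors approach the Rayleigh law assumed in Ref. [7], with a width that does not depend on $b(t)$.

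## III. Families of analytical solutions

The integrand of Eq. (13) is elementary whenever $\theta$ is piecewise polynomial in $u$. For example, a linear sweep through the threshold, $\theta=\beta(u-c)$ with $\beta>0$, has $n=1$ and

$$m_{u_a,u_b}(\zeta)=e^{-\beta(u_b-u_a)}\Big(\frac{\zeta-u_a}{\zeta-u_b}\Big)^{\beta(\zeta-c)}.\tag{21}$$

We turn to coefficients of period $T$, with mean stiffness $\bar a>0$. A bar denotes the average over a period. Choose $u(t)=2\int_{-\infty}^tDA\,dt'$. Then $u(t+T)=qu(t)$ with $q=e^{2\bar aT}$, and $\theta(qu)=\theta(u)$. The function $\sigma=u/A$ is the periodic solution of

$$\dot\sigma=-2a\sigma+2D,\qquad\text{and}\qquad\frac{du}{u}=\frac{2D}{\sigma}\,dt.\tag{22}$$

The escape rate is $\kappa=-\lim_{t\to\infty}t^{-1}\ln S$.

### A. A barrier that stays open

Since $\theta$ is bounded, Eq. (19) applies. Shifting the origin of $u$ changes $\Lambda$ only by a convergent term. Integrating Eq. (22) over a period gives $\overline{D/\sigma}=\bar a$. Therefore

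$$S\sim C\exp\Big[-\int_{t_a}^t\frac{D+2b}{\sigma}\,dt'\Big],\qquad\boxed{\kappa=\bar a+2\,\overline{b/\sigma}},\tag{23}$$

with $0<C<\infty$. This holds for any waveform and frequency.

For instance, take constant $a$ and $b$, and $D=D_0(1+\alpha\cos\omega t)$ with $0\le\alpha<1$ and $D_0(1-\alpha)+2b\ge0$. Then $\sigma$ oscillates harmonically about $D_0/a$ with amplitude $2D_0\alpha/\sqrt{4a^2+\omega^2}$, and

$$\kappa=a+\frac{2ab}{D_0}\Big(1-\frac{4a^2\alpha^2}{4a^2+\omega^2}\Big)^{-1/2}.\tag{24}$$

### B. A barrier that opens and closes

Let one period be a block $[s,qs]$ with $s<c<qs$, and start the particle at the beginning of a block. In Eq. (13) with $n=1$, the vertical line can be deformed into the circle $|\zeta|=c$. Indeed, between the two curves the integrand is analytic, bounded and $O(|\zeta|^{-2})$.

On the circle, the generating function of the Laguerre polynomials $L_j$ gives

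$$e_{\zeta-s}(s\eta)=\sum_{j\ge0}L_j(\eta)\frac{s^j}{\zeta^{j+1}},\qquad qs\,e_{qs-\zeta}(qs\eta')=e^{-\eta'}\sum_{k\ge0}L_k(\eta')\Big(\frac{\zeta}{qs}\Big)^k.$$

The one-period transition density of $\eta=x^2/\sigma$ is thus $e^{-\eta'}\sum_{j,k}L_j(\eta)M_{jk}L_k(\eta')$, where

$$M_{jk}=\Big(\frac sc\Big)^j\mu_{j-k}\Big(\frac c{qs}\Big)^k,\qquad\mu_l=\int_0^{2\pi}\frac{d\varphi}{2\pi}\,e^{-il\varphi}\,m_{s,qs}(ce^{i\varphi}).\tag{25}$$

The $\mu_l$ are bounded, so the entries decay geometrically in both indices. The $L_j$ are orthonormal in $L^2(e^{-\eta}d\eta)$, and $M$ represents a Hilbert–Schmidt operator on that space. Its kernel is positive almost everywhere, by Girsanov's theorem applied to Eq. (1) on compact subintervals of $x>0$.

Jentzsch's theorem [11] states that such an operator has a simple eigenvalue $\rho>0$ that exceeds all others in modulus, with positive left and right eigenfunctions. Because $|L_j(\eta)|\le e^{\eta/2}$, one application of $M$ turns convergence in norm into pointwise convergence. After $N$ periods we therefore have

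$$S=\sum_jL_j(\eta)(M^N)_{j0}\sim C(\eta)\rho^N,\qquad\boxed{\kappa=-\frac{\ln\rho}{T}},\tag{26}$$

with $C(\eta)>0$. If there are several openings per period, the same argument applies to the ordered product of the matrices (25), each built with the endpoints of its own block in place of $s$ and $qs$.

As a check, setting $c=s$ makes $M$ triangular, with diagonal entries $q^{-k}\exp(-\int_s^{qs}\theta\,dv/v)$. This agrees with Eq. (23).

### C. Onset of the leakage

Let $a$ and $D$ be continuous, and let $\theta=\theta_0(t)+\varepsilon$. Suppose that $\theta_0\le0$ is twice continuously differentiable and vanishes at a single time $t_*$ per period, with $\ddot\theta_0(t_*)=-\gamma<0$. Nothing escapes for $\varepsilon\le0$. Appendix C shows that, as $\varepsilon\to0^+$,

$$\kappa\sim\frac{8\sqrt2}{3}\,\frac{D(t_*)}{T\sigma(t_*)}\,\frac{\varepsilon^{3/2}}{\sqrt\gamma}\,\exp\Big[-\int_0^{u_*}\frac{|\theta_0(v)|}{u_*-v}\,dv\Big],\qquad u_*=u(t_*).\tag{27}$$

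For constant $a$ and $D$, averaging the static rate $2a\max(\theta,0)$ gives this expression without the exponential. The exponential is the exact nonadiabatic factor. It measures how much the closed phase depletes the neighborhood of the origin.

## IV. Final remarks

Equation (13) extends the propagator of Ref. [1] from one time-dependent coefficient to three, and it remains valid across the leakage threshold. It contains the exact solution of the problem posed in Ref. [7], and Eq. (19) gives the range of validity of the asymptotic theory proposed there. Through $x\mapsto x^2$, the results also apply to absorbed Feller processes with time-dependent coefficients, including those that violate the Feller condition only part of the time.

Two limitations remain. The dimension of the integral grows with the number of closings. Also, for an intermittently open barrier away from the onset, the rate is an eigenvalue of an explicit matrix, and we have no elementary expression for it.

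## Appendix A

We prove Eqs. (8) and (9). Term-by-term integration gives

$$\int_0^\infty y^{\nu/2}e^{-py}I_\nu(2\beta\sqrt y)\,dy=\beta^\nu p^{-\nu-1}e^{\beta^2/p}.$$

For constant $\theta\le0$ and $r>0$, Eq. (5) then yields

$$\int_0^\infty K\,e_r(y_b)\,dy_b=\Big(\frac r{r+\tau}\Big)^{|\theta|}e_{r+\tau}(y_a).$$

This is Eq. (8) with $r=z-s'$. Multiplying by $r$ and letting $r\to\infty$ shows that no path is absorbed. Equation (5) is invariant under $\theta\to-\theta$ combined with $y_a\leftrightarrow y_b$, so the same integral proves Eq. (9) for constant $\theta\ge0$. Since $m_{s,s'}m_{s',s''}=m_{s,s''}$, the Markov property extends both identities to step functions of the appropriate sign.

For general $\theta$ of one sign, choose step functions $\theta^-\le\theta\le\theta^+$ of that sign with $\int(\theta^+-\theta^-)\,dv\to0$. We use the comparison theorem [12]. It states that solutions of Eq. (4), with noise coefficient $\sqrt{2|Y|}$ and a common Brownian motion, stay ordered if their drifts and initial values are ordered. Thus $Y^+\le Y\le Y^-$. This order persists if each path is frozen at its first zero.

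In the open case, take $f$ to be the indicator of a half-line $(y',\infty)$. The left side of Eq. (9) lies between its values for $\theta^\pm$, and both converge to the right side. Half-lines determine a measure, so Eq. (9) follows for all $f$.

In the closed case, $Y^+$ is never absorbed, so neither is $Y$ or $Y^-$. The same squeeze applies to the decreasing function $e_{z-s'}$ for real $z>s'$. Analytic continuation in $z$ completes the proof.

The comparison theorem also gives the monotonicity in the initial point used in Section II B. Finally, $\mathcal K_{s,s'}f$ is continuous on $y>0$ for bounded measurable $f$. Indeed, two independent paths started at nearby points meet before time $s'$ and before absorption, with probability tending to one, and they can be joined from then on.

## Appendix B

For $\mathrm{Re}\,r>0$, put $\phi=\arg r$. Then $|e_r|=e_{r'}/\cos\phi$, with $r'=|r|/\cos\phi$. For $d>0$, and for a closed barrier on $(s,c)$, Eqs. (7) and (8) give

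$$\int_0^\infty e_d\,|e_r|\,dy=\frac1{|r|+d\cos\phi},\qquad\mathcal K_{s,c}|e_r|\le\frac1{|r|+(c-s)\cos\phi}.$$

Near the vertex of a bent contour, $\cos\phi=1/\sqrt2$. Both quantities are therefore $O((1+|\zeta|)^{-1})$ for $r=\zeta-c$ on $\Gamma^+$. The first is also $O((1+|\zeta|)^{-1})$ for $r=u_b-\zeta$ on $\Gamma_n$. On the same contours $|e_r(y)|$ obeys this bound as well, locally uniformly in $y>0$. Together with Eq. (10), these estimates show that $h$ is continuous and justify the uses of Fubini's theorem that lead to Eq. (12).

In the iteration we use $|e_{\zeta_{k+1}-s_k}|\le|\zeta_{k+1}-s_k|^{-1}$, together with the positive horizontal distance between consecutive contours. With $\lambda_k=\mathrm{Im}\,\zeta_k$, every multiple integral that occurs is bounded by a constant times an integral of the form

$$\int\frac{d\lambda_1\cdots d\lambda_n}{(1+|\lambda_1|)(1+|\lambda_2-\lambda_1|)\cdots(1+|\lambda_n-\lambda_{n-1}|)(1+|\lambda_n|)}.$$

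This is a convolution of $n+1$ functions in $L^{(n+1)/n}(\mathbb R)$, so it is finite by Young's inequality.

## Appendix C

We prove Eq. (27). For small $\varepsilon>0$ there is one block $[s,qs]$ per period, with $\theta(s)=\theta(c)=\theta(qs)=0$. As $\varepsilon\to0$, both $c$ and $qs$ tend to $u_*$, and $s\to s_*=u_*/q$.

Let $\ell$ be the leading left eigenvector of $M$, normalized by $\ell_0=1$. Then $e^{-\eta}\sum_j\ell_jL_j(\eta)$ is a probability density that loses the fraction $1-\rho$ in one period. Averaging Eq. (14) over it gives

$$1-\rho=\int_c^{qs}\frac{\sin\pi\theta(v)}{\pi}\,\exp\Big[\mathrm{PV}\!\!\int_s^{qs}\frac{\theta(v')\,dv'}{v-v'}\Big]\,\Pi(v)\,\frac{dv}v,\tag{C1}$$

where $\Pi(\zeta)=\sum_j\ell_j(s/\zeta)^j$.

We first find the limit of $\Pi$. The functions $m_{s,qs}(ce^{i\varphi})$ are uniformly bounded, by Eq. (10) on the right half of the circle and by the distance from the cut on the left half. They converge for $\varphi\ne0$, so $\mu\to\mu^0$ in the square-summable norm. Hence $M$ converges in Hilbert–Schmidt norm to $M^0_{jk}=q^{-j}\mu^0_{j-k}$.

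Write $m^0$ for the function (6) built from $\theta_0$. For $|\zeta|>R\ge v\ge0$ one has $\mathrm{Re}\,(\zeta-v)^{-1}\ge-1/R$. Since $\theta_0\le0$, the function $m^0_{s_*,u_*}$ is analytic and bounded for $|\zeta|>u_*$, and it equals $1$ at infinity. So $\mu^0_0=1$ and $\mu^0_l=0$ for $l>0$.

The compact operator $M^0$ is therefore triangular, and its nonzero eigenvalues are the simple eigenvalues $q^{-j}$. Isolated simple eigenvalues and their spectral projectors are continuous in the operator norm [13]. Thus $\rho\to1$, and $\ell$ converges in norm to the left eigenvector of $M^0$ with eigenvalue $1$.

In terms of generating functions, the equation for that eigenvector is

$$\Pi^0(\zeta)\,m^0_{s_*,u_*}(\zeta)=\Pi^0(\zeta/q).$$

Because $\theta_0(qv)=\theta_0(v)$, it is solved by $\Pi^0=m^0_{0,s_*}$. This function equals $1$ at infinity and is bounded for $|\zeta|>s_*$, so its coefficients are square summable. Consequently $\Pi(v)\to m^0_{0,s_*}(u_*)$ uniformly on $[c,qs]$.

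Next, extend $\theta$ by zero outside $[s,qs]$. These extensions are uniformly Lipschitz and converge uniformly, so their Hilbert transforms also converge uniformly. On $[c,qs]$, the principal value in Eq. (C1) therefore tends to $\int_{s_*}^{u_*}\theta_0\,dv/(u_*-v)$.

Finally, by Eq. (22),

$$\int_c^{qs}\frac{\sin\pi\theta}{\pi}\frac{dv}v\sim\frac{2D(t_*)}{\sigma(t_*)}\int_{-\infty}^{\infty}\max\Big(\varepsilon-\frac{\gamma t^2}2,0\Big)dt=\frac{2D(t_*)}{\sigma(t_*)}\,\frac{4\sqrt2}{3}\,\frac{\varepsilon^{3/2}}{\sqrt\gamma}.$$

Multiplying the three factors and using $\kappa T\sim1-\rho$ gives Eq. (27).
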